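\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\bA{{\mathbf{A}}}\def\bB{{\mathbf{B}}}\def\bC{{\mathbf{C}}}
\def\bD{{\mathbf{D}}}\def\bE{{\mathbf{E}}}\def\bF{{\mathbf{F}}}
\def\bG{{\mathbf{G}}}\def\bH{{\mathbf{H}}}\def\bI{{\mathbf{I}}}
\def\bJ{{\mathbf{J}}}\def\bK{{\mathbf{K}}}\def\bL{{\mathbf{L}}}
\def\bM{{\mathbf{M}}}\def\bS{{\mathbf{S}}}\def\bU{{\mathbf{U}}}
\def\bW{{\mathbf{W}}}\def\bX{{\mathbf{X}}}\def\bO{{\mathbf{0}}}
\def\bg{{\mathbf{g}}}\def\bh{{\mathbf{h}}}\def\bu{{\mathbf{u}}}
\def\bv{{\mathbf{v}}}\def\bx{{\mathbf{x}}}\def\by{{\mathbf{y}}}
\def\bSig{{\mathbf{\Sigma}}}\def\bOm{{\mathbf{\Omega}}}
\def\bLam{{\mathbf{\Lambda}}}\def\bPi{{\mathbf{\Pi}}}
\def\cC{{\mathcal{C}}}\def\cN{{\mathcal{N}}}\def\cR{{\mathcal{R}}}
\def\cZ{{\mathcal{Z}}}\def\sS{{\mathsf{S}}}\def\EE{{\mathbb{E}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
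\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{On the Secrecy Capacity Region of the Multimode Pure-Loss Bosonic
Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of two mutually confidential messages through
an arbitrary passive linear optical network with vacuum noise. This is
the quantum counterpart of the multiple-input multiple-output (MIMO)
Gaussian broadcast channel with confidential messages. In general neither
receiver is degraded with respect to the other, and the transmitter may
use any entangled states. We determine the secrecy capacity region
without an energy constraint for every such network. It is a rectangle
whose sides are given by the generalized eigenvalues of the two channel
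Gram matrices, and coherent states achieve it. Under an average constraint
of $N$ photons we find the region to within an explicit $O(N^{-1/2})$
error for every network, and to within $3.62$ bits per receive mode for
every $N$. We also find it exactly at finite energy when the Gram matrices
admit an ordered block diagonalization. The converse improves one
receiver and weakens the other at the same time, in a way that keeps a
quantum conditional entropy nonnegative. The exact finite-energy region
of a general network is not determined here.
\end{abstract}

\section{Introduction}

Secrecy over classical Gaussian channels is well understood. Building on
the wiretap channel of Wyner \cite{Wyner}, the secrecy capacity of the
MIMO wiretap channel was found in \cite{Khisti,Oggier,LiuShamai}. The
broadcast channel (BC) in which each of two receivers must be kept
ignorant of the other's message was studied in \cite{Yates}, and its
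MIMO Gaussian version was solved in \cite{LLPS}. Under a covariance
constraint the region is a rectangle described by generalized
eigenvalues. Fakoorian and Swindlehurst \cite{FS} showed that linear
precoding attains this rectangle when the constraint block diagonalizes
both channels in an ordered way. None of these results requires one
receiver to be degraded with respect to the other.

At optical frequencies the appropriate model is a bosonic channel, and
much less is known. The general formula for private capacity is a
multi-letter limit \cite{Devetak,CWY}, and its single-letter term is not
additive \cite{SRS}. The single-mode pure-loss wiretap channel of
\cite{Guha} is solved when the eavesdropper collects all of the lost
light, because it is then degradable or antidegradable
\cite{WPG,Smith,WildeQi}. An eavesdropper who collects only part of that
light was considered in \cite{Pan}, which bounds single-mode key rates.
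More recently, Belzig \emph{et al.} \cite{Belzig} gave a coding theorem
for quantum BCs with mutually confidential messages, and determined the
region for degraded classical-quantum channels and for deterministic
classical channels. The proof of the entropy photon-number inequality
\cite{EPnI} has settled the degraded pure-loss BC without secrecy. To the
best of our knowledge, the secrecy capacity of a general non-degraded
multimode network has remained open, even for one message and without
an energy constraint.

In this paper we determine the unconstrained secrecy capacity region of
every two-receiver pure-loss network. If $\bH$ and $\bG$ are the transfer
matrices and $\lambda_i\in[0,\infty]$ are the generalized eigenvalues of
$(\bH^H\bH,\bG^H\bG)$, the region is
\begin{equation}\label{eq:main}
0\le R_1\le\sum_i\log^+\lambda_i,\qquad
0\le R_2\le\sum_i\log^+\frac1{\lambda_i}.
\end{equation}
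With $N$ photons per channel use, we give an explicit region that differs
from the capacity region by $O(N^{-1/2})$, including the cases where
the rates grow without bound. We also obtain a constant gap at all
energies, and exact finite-energy results for a class of channels and
constraints. The main obstacle is that the classical channel
enhancement argument \cite{WSS,LiuShamai,LLPS} gives the legitimate
receiver a copy of the eavesdropper's signal, which quantum mechanics
does not allow. We replace it with a two-sided enhancement that conserves
photon number.

Section~\ref{sec:model} describes the channel and a coherent-state coding
scheme. Section~\ref{sec:matrix} proves the converse and treats matrix
energy constraints. Section~\ref{sec:avg} treats the average constraint
and proves \eqref{eq:main}. Examples are given in Section~\ref{sec:num},
and conclusions in Section~\ref{sec:concl}.

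\textbf{Notation:} Matrices and vectors are boldface. We write $(\cdot)^H$
for the conjugate transpose, $|\cdot|$ for the determinant, $\succeq$ for
the semidefinite order and $\oplus$ for the direct sum. For a $2\times2$
block matrix $\bM\succ\bO$, the Schur complement
$\bM_{1|2}=\bM_{11}-\bM_{12}\bM_{22}^{-1}\bM_{21}$ is nondecreasing in
$\bM$, and $\bM_{2|1}$ is defined likewise. Empty matrices have
determinant one and trace zero. The von Neumann entropy is $\sS(\cdot)$,
the mutual information is $I(\cdot\,;\cdot)$, and $\|\cdot\|_1$ is the
trace norm. Logarithms are natural, $x^+=\max(x,0)$,
$\log^+x=(\log x)^+$, and $g(x)=(1+x)\log(1+x)-x\log x$.

\section{Bosonic Broadcast Channel and Coherent-State Coding}
\label{sec:model}

The transmitter controls $n$ modes with annihilation operators
$\hat a_1,\dots,\hat a_n$. We write $|\bx\rangle$ for the coherent state
of amplitude $\bx\in\mathbb C^n$. If $\sum_j\bL_j^H\bL_j=\bI$, then
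\begin{equation}\label{eq:iso}
|\bx\rangle\mapsto|\bL_1\bx\rangle\otimes|\bL_2\bx\rangle\otimes\cdots
\end{equation}
preserves inner products and extends to an isometry. Its $j$th marginal
is the pure-loss channel $\cN_{\bL_j}$. A channel is determined by its
action on coherent states, so $\cN_{\bD}\circ\cN_{\bL}=\cN_{\bD\bL}$ for
contractions $\bD$ and $\bL$. If $\bL_2^H\bL_2\preceq\bL_1^H\bL_1$, then
$\bL_2=\bD\bL_1$ for a contraction $\bD$. In that case $\cN_{\bL_2}$ is a
degraded version of $\cN_{\bL_1}$.

The BC is specified by transfer matrices $\bH$ and $\bG$ with
\begin{equation}\label{eq:passive}
\bA=\bH^H\bH,\qquad \bB=\bG^H\bG,\qquad \bA+\bB\preceq\bI .
\end{equation}
It maps $|\bx\rangle$ to $|\bH\bx\rangle_{Y_1}\otimes|\bG\bx\rangle_{Y_2}$,
where receiver $i$ holds $Y_i$. The remaining light is lost to both
receivers. The matrices $\bA$ and $\bB$ need not commute.

The covariance of a state $\rho$ is the matrix $\bK$ with entries
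$K_{jk}=\Tr(\rho\,\hat a_k^\dagger\hat a_j)$. The channel $\cN_\bL$
changes it to $\bL\bK\bL^H$. Mixing $|\bx\rangle$ over
$\bx\sim\mathcal{CN}(\bO,\bK)$ gives the thermal state $\tau_\bK$, which
has entropy $\Tr g(\bK)$ and satisfies
$\cN_\bL(\tau_\bK)=\tau_{\bL\bK\bL^H}$ \cite{Holevo}.

A code of length $\ell$ carries independent uniform messages $M_1,M_2$
of rates $R_1,R_2$. It maps each message pair to an arbitrary state of the
$\ell n$ input modes, and each receiver decodes with an arbitrary
measurement. Let $\sigma^{(i)}_{m_1m_2}$ be the state that reaches
receiver $i$. A rate pair is achievable if, as $\ell\to\infty$, both error
probabilities vanish and there are states $\xi^{(1)}_{m_1}$,
$\xi^{(2)}_{m_2}$ with
\begin{equation}\label{eq:sec}
\EE\big\|\sigma^{(i)}_{M_1M_2}-\xi^{(i)}_{M_i}\big\|_1\to0,\qquad i=1,2 .
\end{equation}
The covariance of a code is its input covariance averaged over messages
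and channel uses. We denote by $\cC(\bS)$ the closure of the set of
achievable pairs under the matrix constraint $\bK\preceq\bS$, and by
$\cC(N)$ that under the average constraint $\Tr\bK\le N$. The
unconstrained region $\cC_\infty$ is the closure of $\bigcup_N\cC(N)$.

The elementary identity $g(x)=\int_0^1\log(1+x/t)\,dt$ gives, for
$\bC,\bK\succeq\bO$,
\begin{equation}\label{eq:Phi}
\Phi_\bC(\bK):=\Tr g\big(\bK^{\frac12}\bC\bK^{\frac12}\big)
=\int_0^1\log\big|\bI+t^{-1}\bC\bK\big|\,dt .
\end{equation}
If $\bC=\bL^H\bL$, this is the entropy of $\cN_\bL(\tau_\bK)$. Thermal
entropies are thus averages of classical log-determinants over a noise
level $t$.

\begin{lem}\label{lem:conc}
If $\bC\succeq\bF\succeq\bO$, then $\Phi_\bC(\bK)-\Phi_\bF(\bK)$ is
continuous, nondecreasing and concave in $\bK\succeq\bO$.
\end{lem}
\begin{proof}
Continuity is clear, so let $\bK\succ\bO$. With $\bD=\bC-\bF$, the
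difference of the integrands in \eqref{eq:Phi} is
$\log|\bI+t^{-1}\bD^{\frac12}(\bK^{-1}+\bF/t)^{-1}\bD^{\frac12}|$. Also,
\[
\bx^H(\bK^{-1}+\bF/t)^{-1}\bx=\min_\by\Big\{
(\bx-\bF^{\frac12}\by)^H\bK(\bx-\bF^{\frac12}\by)+t\|\by\|^2\Big\},
\]
which is nondecreasing and concave in $\bK$. The log-determinant has the
same two properties.
\end{proof}

Our achievability results use the double binning scheme of \cite{Yates}
with Gaussian coherent-state codewords.

\begin{lem}\label{lem:inner}
Let $\bJ$ be any $n\times p$ matrix, and let $\bOm\succ\bO$ be $p\times p$.
Split the $p$ indices into two blocks. Put $\bA'=\bJ^H\bA\bJ$,
$\bB'=\bJ^H\bB\bJ$ and
\begin{align}
I_1&=\int_0^1\Big(\log\big|(\bOm+\bA'/t)_{1|2}\big|
-\log\big|(\bOm+\bB'/t)_{11}\big|\Big)dt,\label{eq:I1}\\
I_2&=\int_0^1\Big(\log\big|(\bOm+\bB'/t)_{2|1}\big|
-\log\big|(\bOm+\bA'/t)_{22}\big|\Big)dt.\label{eq:I2}
\end{align}
Then $[0,I_1^+]\times[0,I_2^+]\subseteq\cC(\bJ\bOm^{-1}\bJ^H)$, and
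mixtures of coherent states suffice.
\end{lem}
\begin{proof}
See Appendix~\ref{app:inner}. A coding theorem for confidential messages
with quantum receivers appears in \cite{Belzig}. We include a proof in
order to cover infinite dimensions and the matrix constraint.
\end{proof}

\section{Secrecy Under a Matrix Energy Constraint}\label{sec:matrix}

This section addresses three questions.
\begin{enumerate}[(a)]
\item Is there a single-letter outer bound that holds for entangled inputs
when neither receiver is degraded?
\item For which constraints $\bS$ does it meet Lemma~\ref{lem:inner}?
\item How far apart can the two bounds be for the other constraints?
\end{enumerate}

We call a pair $(\bC,\bF)$ \emph{admissible for receiver~1} if
\begin{equation}\label{eq:adm}
\bC\succeq\bA,\qquad \bO\preceq\bF\preceq\bB,\qquad
\bF\preceq\bC,\qquad \bC+\bF\preceq\bI .
\end{equation}
Admissibility for receiver~2 is defined with $\bA$ and $\bB$ exchanged.
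Such pairs always exist, since $(\bA+\bB/2,\bB/2)$ satisfies
\eqref{eq:adm}. The first theorem answers (a).

\begin{thm}\label{thm:outer}
Let $(\bC_i,\bF_i)$ be admissible for receiver $i$, and put
$\Delta_i=\Phi_{\bC_i}-\Phi_{\bF_i}$. Every point of $\cC(\bS)$ satisfies
$R_i\le\Delta_i(\bS)$, $i=1,2$. For every point of $\cC(N)$ there is a
single $\bK\succeq\bO$ with $\Tr\bK\le N$ such that
$R_i\le\Delta_i(\bK)$, $i=1,2$.
\end{thm}
\begin{proof}
Consider a code of length $\ell$ with covariance $\bK$, and write
$(\bC,\bF)=(\bC_1,\bF_1)$. All systems below refer to the whole block, and
all entropies are finite because the energy is finite. Fano's inequality
and the Holevo bound give $\ell R_1\le I(M_1;Y_1)+o(\ell)$. By
\eqref{eq:sec}, the joint state of $M_1$ and $Y_2$ is within $o(1)$ of a
product state. The continuity bound for conditional entropy
\cite{Winter,Shirokov}, which depends only on the size of $M_1$, then
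gives $I(M_1;Y_2)=o(\ell)$. Hence
\begin{equation}\label{eq:fano}
\ell R_1\le I(M_1;Y_1)-I(M_1;Y_2)+o(\ell).
\end{equation}

Now feed the same input states to the network
\begin{equation}\label{eq:split}
|\bx\rangle\mapsto
|\bF^{\frac12}\bx\rangle_{P}\otimes|\bF^{\frac12}\bx\rangle_{P'}\otimes
|(\bC-\bF)^{\frac12}\bx\rangle_{Q}\otimes
|(\bI-\bC-\bF)^{\frac12}\bx\rangle .
\end{equation}
The four Gram matrices are positive semidefinite and sum to $\bI$, so
this is an isometry of the form \eqref{eq:iso}. The channel to $PQ$ has
Gram matrix $\bC\succeq\bA$, so $Y_1$ is a degraded version of $PQ$. The
channel to $P$ has Gram matrix $\bF\preceq\bB$, so $P$ is a degraded
version of $Y_2$. By data processing,
\begin{equation}\label{eq:dp}
I(M_1;Y_1)-I(M_1;Y_2)\le I(M_1;PQ)-I(M_1;P)=\sS(Q|P)-\sS(Q|PM_1).
\end{equation}

Every output of \eqref{eq:split} is invariant under the exchange of $P$
and $P'$. Weak monotonicity, $\sS(Q|P)+\sS(Q|P')\ge0$, therefore shows
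that $\sS(Q|P)\ge0$ for every input state. Applying this for each value
of $M_1$ gives
\begin{equation}\label{eq:nonneg}
\sS(Q|PM_1)\ge0 .
\end{equation}

It remains to bound $\sS(Q|P)$ for the average input state $\rho$. Let
$\bL$ be a contraction, and let $\bL\bK\bL^H$ have nonzero eigenvalues
$x_j$. The eigenmodes with eigenvalue zero are in the vacuum at every
channel use. On the other modes,
\[
-\log\tau_{\bL\bK\bL^H}
=\sum_j\big[\log(1+x_j)+\hat n_j\log(1+1/x_j)\big],
\]
where $\hat n_j$ is the photon number of the $j$th eigenmode. Its mean,
averaged over the block, is $x_j$. The relative entropy to the thermal
state is therefore
\begin{equation}\label{eq:relent}
D\big(\cN_\bL^{\otimes\ell}(\rho)\,\big\|\,
\tau_{\bL\bK\bL^H}^{\otimes\ell}\big)
=\ell\,\Phi_{\bL^H\bL}(\bK)-\sS\big(\cN_\bL^{\otimes\ell}(\rho)\big).
\end{equation}
Apply \eqref{eq:relent} to $PQ$ and to $P$. Relative entropy does not
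increase when $Q$ is discarded, so
$\ell\Phi_\bC(\bK)-\sS(PQ)\ge\ell\Phi_\bF(\bK)-\sS(P)$. That is,
$\sS(Q|P)\le\ell\Delta_1(\bK)$. With
\eqref{eq:fano}--\eqref{eq:nonneg} we get $R_1\le\Delta_1(\bK)+o(1)$.

The bound on $R_2$ follows in the same way, with the same $\bK$. The
theorem follows by taking a convergent subsequence of code covariances and
using Lemma~\ref{lem:conc}.
\end{proof}

\begin{rem}
The use of weak monotonicity in \eqref{eq:nonneg} is familiar from the
theory of degradable channels \cite{Smith,WildeQi}, and
\eqref{eq:relent} is the standard Gaussian extremality argument
\cite{EisertWolf}. They apply here because of the last condition in
\eqref{eq:adm}, which has no classical counterpart. For example, let
$\bA=\diag(1,0)$ and $\bB=\diag(0,1)$. The classical enhancement
$\bC=\bI$, $\bF=\bB$ violates that condition, and a two-mode squeezed
vacuum input then has $\sS(Q|P)<0$.
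\end{rem}

The next theorem answers (b). Its hypothesis is the block diagonalization
condition that Fakoorian and Swindlehurst identified for the classical
channel \cite[Theorem~2]{FS}.

\begin{thm}\label{thm:block}
Suppose that $\bS=\bJ\bJ^H$, where $\bJ$ has independent columns and
\begin{equation}\label{eq:block}
\bJ^H\bA\bJ=\bA_1\oplus\bA_2,\quad \bJ^H\bB\bJ=\bB_1\oplus\bB_2,\quad
\bA_1\succeq\bB_1,\quad \bA_2\preceq\bB_2 .
\end{equation}
Then $\cC(\bS)$ is the rectangle
\[
0\le R_1\le\Tr g(\bA_1)-\Tr g(\bB_1),\qquad
0\le R_2\le\Tr g(\bB_2)-\Tr g(\bA_2).
\]
\end{thm}
\begin{proof}
Achievability is Lemma~\ref{lem:inner} with $\bOm=\bI$. For the converse,
the modes in the nullspace of $\bS$ must be in the vacuum. We may delete
them and assume that $\bJ$ is invertible. Let
$\bM=(\bA_2+\bB_2)/2$ and
\begin{equation}\label{eq:pair}
\bC=\bJ^{-H}(\bA_1\oplus\bM)\bJ^{-1},\qquad
\bF=\bJ^{-H}(\bB_1\oplus\bM)\bJ^{-1}.
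\end{equation}
Since $\bA_2\preceq\bM\preceq\bB_2$ and $\bC+\bF=\bA+\bB$, this pair is
admissible for receiver~1. The terms $\Tr g(\bM)$ cancel in
$\Phi_\bC(\bS)-\Phi_\bF(\bS)$, which leaves $\Tr g(\bA_1)-\Tr g(\bB_1)$.
Receiver~2 is treated symmetrically.
\end{proof}

To answer (c), let $\nu_1\ge\dots\ge\nu_n>0$ be the generalized
eigenvalues of
$(\bI+\bS^{\frac12}\bA\bS^{\frac12},\,\bI+\bS^{\frac12}\bB\bS^{\frac12})$,
and put
\[
r_1(\bS)=\sum_j\log^+\nu_j,\qquad r_2(\bS)=\sum_j\log^+(1/\nu_j).
\]
This is the corner point of the classical channel with unit noise
\cite{LLPS}.

\begin{thm}\label{thm:gap}
Let $k_1=\rank\bH$ and $k_2=\rank\bG$. For every $\bS\succeq\bO$,
\[
\prod_{i=1}^2\big[0,(r_i(\bS)-k_i)^+\big]\subseteq\cC(\bS)\subseteq
\prod_{i=1}^2\big[0,\,r_i(\bS)+k_i\log\tfrac92\big].
\]
The same inclusions hold for $\cC(N)$ after taking the union of each
rectangle over $\Tr\bS\le N$. The gap is at most $\log_2(9e/2)<3.62$ bits
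per receive mode.
\end{thm}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\section{The Region Under an Average Energy Constraint}\label{sec:avg}

We first set up coordinates adapted to the two receivers. We then treat
the general multimode case, and finally the case of single-mode
receivers, where the region has a closed form.

\subsection{Preliminary Results}

Modes in the nullspace of $\bA+\bB$ reach neither receiver, and deleting
them does not increase the energy. We therefore assume that
$\bA+\bB\succ\bO$. As in \cite[Lemma~2]{FS}, the two Gram matrices commute
after whitening by $(\bA+\bB)^{-\frac12}$, since they then sum to $\bI$.
Hence there is an invertible $\bW$ with
\begin{equation}\label{eq:W}
\bW^H\bA\bW=\bE=\diag(\eta_1,\dots,\eta_n),\qquad
\bW^H\bB\bW=\bI-\bE ,
\end{equation}
where $0\le\eta_j\le1$. This is the generalized singular value
decomposition used for the classical wiretap channel in \cite{Khisti}. The
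generalized eigenvalues of $(\bA,\bB)$ are
$\lambda_j=\eta_j/(1-\eta_j)\in[0,\infty]$.

\begin{rem}
The matrix $\bW$ is generally not unitary, so it mixes the energy
constraint across modes. Any $\bJ=\bW\bD$ with $\bD$ positive diagonal
satisfies \eqref{eq:block} after its columns are reordered.
Theorem~\ref{thm:block} thus applies to infinitely many $\bS$ for every
channel.
\end{rem}

Let $\cZ_1=\{j:\eta_j=1\}$ and $\cZ_2=\{j:\eta_j=0\}$ index the directions
that only one receiver sees, and let $d_i$ be the size of $\cZ_i$. The
other directions contribute the constants
\[
c_1=\sum_{1/2<\eta_j<1}\log\frac{\eta_j}{1-\eta_j},\qquad
c_2=\sum_{0<\eta_j<1/2}\log\frac{1-\eta_j}{\eta_j}.
\]
For $\bSig\succ\bO$, define
$\bSig_{[i]}=\big((\bSig^{-1})_{\cZ_i\cZ_i}\big)^{-1}$. This is the
conditional covariance of the coordinates in $\cZ_i$ given all the others.
It is nondecreasing and positively homogeneous in $\bSig$. Define
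\begin{equation}\label{eq:R}
\cR(N)=\bigcup_{\bSig\succ\bO,\ \Tr(\bW\bSig\bW^H)\le N}\
\prod_{i=1}^2\big[0,\;c_i+\Tr g(\bSig_{[i]})\big].
\end{equation}
Finally, let $w=\Tr(\bW\bW^H)=\Tr\big((\bA+\bB)^{-1}\big)$. Let $b$ be the
largest among $2$ and the numbers $1/\eta_j$, $1/(1-\eta_j)$ with
$0<\eta_j<1$.

\subsection{The General Multimode Case}

\begin{thm}\label{thm:high}
Let $N\ge bw$ and $\epsilon=2n\sqrt{bw/N}$. If $(R_1,R_2)$ belongs to one
of the regions $\cC(N)$ and $\cR(N)$, then
$\big((R_1-\epsilon)^+,(R_2-\epsilon)^+\big)$ belongs to the other.
\end{thm}
\begin{proof}
Appendix~\ref{app:high} establishes two bounds.
\begin{enumerate}[(i)]
\item For every point of $\cC(N)$ there is a $\bSig\succeq\bO$ with
$\Tr(\bW\bSig\bW^H)\le N$ such that
\begin{equation}\label{eq:up}
R_i\le c_i+\Tr g\big((\bSig+b\bI)_{[i]}\big),\qquad i=1,2 .
\end{equation}
\item If $\bSig\succeq\mu\bI$ with $\mu>0$, then $\cC(\bW\bSig\bW^H)$
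contains the rectangle with corner
\begin{equation}\label{eq:low}
R_i=\Big(c_i+\Tr g(\bSig_{[i]})-\frac{nb}{2\mu}\Big)^+,\qquad i=1,2 .
\end{equation}
\end{enumerate}
By \eqref{eq:Phi}, $g(sx)\ge g(x)+\log s$ for $0<s\le1$. In (i), the
matrix $\bSig+b\bI$ has energy at most $N+bw$. Scaling it by $N/(N+bw)$
makes it feasible in \eqref{eq:R}, and lowers each bound by at most
$nbw/N\le\epsilon$.

Conversely, take $\bSig$ feasible in \eqref{eq:R}. Put
$\mu=\frac12\sqrt{bN/w}$ and $\theta=\mu w/N\le\frac12$. The matrix
$(1-\theta)\bSig+\mu\bI$ has energy at most $N$. Applying (ii) to it loses
at most
\[
-n\log(1-\theta)+\frac{nb}{2\mu}\le2n\theta+\frac{nb}{2\mu}=\epsilon
\]
in each coordinate.
\end{proof}

\begin{cor}\label{cor:inf}
For every pure-loss BC, the unconstrained secrecy capacity region
$\cC_\infty$ is the rectangle \eqref{eq:main}. It is achieved with
coherent states, independent codebooks and the linear precoder $\bW$.
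\end{cor}
\begin{proof}
The $i$th sum in \eqref{eq:main} equals $c_i$ if $d_i=0$, and is infinite
otherwise. If $d_i=0$, then \eqref{eq:up} reads $R_i\le c_i$ for every
$N$. For achievability, take $\bSig=\mu\bI$ in \eqref{eq:low}. Both rates
$c_i+d_ig(\mu)-nb/(2\mu)$ are achieved together, and we let
$\mu\to\infty$. Since $\bSig$ is diagonal, the two codewords in
Lemma~\ref{lem:inner} are independent.
\end{proof}

When no light is lost, $\bB=\bI-\bA$ and the bound on $R_1$ reduces to the
known sum of $\log^+\frac{\eta_j}{1-\eta_j}$ over the transmissivities
\cite{WPG,Smith,WildeQi}. Setting $R_2=0$ in general gives the private
capacity $P(N)$ of a multimode wiretap channel whose eavesdropper collects
only part of the light.

\begin{cor}\label{cor:wiretap}
If $d_1=0$, then $P(N)=c_1-O(N^{-1/2})$. If $d_1>0$, let $\bA_0$ be the
compression of $\bA$ to the nullspace of $\bG$, which has dimension $d_1$.
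Then
\[
P(N)=d_1\log\frac{eN}{d_1}+\log|\bA_0|+c_1+O(N^{-1/2}).
\]
\end{cor}
\begin{proof}
The first case follows from \eqref{eq:up} and Theorem~\ref{thm:high}. For
the second, the columns of $\bW$ indexed by $\cZ_1$ span the nullspace of
$\bG$, and $\bSig\succeq\bSig_{[1]}\oplus\bO$. Thus the supremum of
$\Tr g(\bSig_{[1]})$ in \eqref{eq:R} is the maximum of
$\Phi_{\bA_0}(\bK_0)$ over covariances $\bK_0$ on that nullspace with
$\Tr\bK_0\le N$. Since $g(x)=1+\int_0^1\log(x+t)\,dt$, we have
\begin{equation}\label{eq:gb}
1+\log x\le g(x)\le1+\log\big(x+\tfrac12\big).
\end{equation}
The lower bound at $\bK_0=(N/d_1)\bI$, and the upper bound with the
arithmetic-geometric mean inequality for $|\bK_0+\bA_0^{-1}/2|$, show that
this maximum is $d_1\log(eN/d_1)+\log|\bA_0|+O(1/N)$.
\end{proof}

The next class of channels is solved at every energy. It contains all
channels with commuting $\bA,\bB$ and all degraded channels.

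\begin{thm}\label{thm:exact}
Suppose that $\bA=\bA_1\oplus\bA_2$ and $\bB=\bB_1\oplus\bB_2$ in some
orthonormal basis, with $\bA_1\succeq\bB_1$ and $\bA_2\preceq\bB_2$. Then
$\cC(N)$ is the union, over $\bK_1,\bK_2\succeq\bO$ with
$\Tr\bK_1+\Tr\bK_2\le N$, of the rectangles
\[
0\le R_1\le\Phi_{\bA_1}(\bK_1)-\Phi_{\bB_1}(\bK_1),\qquad
0\le R_2\le\Phi_{\bB_2}(\bK_2)-\Phi_{\bA_2}(\bK_2).
\]
\end{thm}
\begin{proof}
For achievability, use Lemma~\ref{lem:inner} with $\bOm=\bI$ and
$\bJ=\bK_1^{\frac12}\oplus\bK_2^{\frac12}$. For the converse, use the pair
\eqref{eq:pair} with $\bJ=\bI$, and its counterpart for receiver~2. Both
functions $\Delta_i$ are concave and invariant under conjugation by
$\bI\oplus(-\bI)$. Hence
$\Delta_i(\bK)\le\Delta_i(\bK_{11}\oplus\bK_{22})$, and the right-hand
sides are the stated bounds with $\bK_i=\bK_{ii}$.
\end{proof}

\subsection{Closed Form for Single-Mode Receivers}

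Let $\bH=\bh^H$ and $\bG=\bg^H$, with $\bh$ and $\bg$ linearly independent,
and put $\kappa=|\bh^H\bg|/(\|\bh\|\,\|\bg\|)<1$.

\begin{cor}\label{cor:miso}
Up to $O(N^{-1/2})$ in each coordinate, $\cC(N)$ is the set of nonnegative
pairs with $R_1\le g(\|\bh\|^2x_1)$ and $R_2\le g(\|\bg\|^2x_2)$ for some
$x_1,x_2\ge0$ satisfying
\begin{equation}\label{eq:miso}
x_1+x_2+\sqrt{(x_1+x_2)^2-4\kappa^2x_1x_2}\le2N(1-\kappa^2).
\end{equation}
\end{cor}
\begin{proof}
After deleting unused modes we have $n=2$, and we may take
$\bW=[\bh\ \bg]^{-H}$. Then $\bE=\diag(1,0)$ and $c_1=c_2=0$. Let $\bSig$
have correlation coefficient of modulus $c\in[0,1)$, and write
$\bSig_{[1]}=\|\bh\|^2x_1$ and $\bSig_{[2]}=\|\bg\|^2x_2$. With the best
phase for the correlation, the energy is
\[
\Tr(\bW\bSig\bW^H)=\frac{p-2qc}{(1-c^2)(1-\kappa^2)},\qquad
p=x_1+x_2,\quad q=\kappa\sqrt{x_1x_2}.
\]
The minimum over $c$ of $(p-2qc)/(1-c^2)$ is
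$\frac12\big(p+\sqrt{p^2-4q^2}\big)$. So \eqref{eq:miso} describes the
closure of $\cR(N)$, and Theorem~\ref{thm:high} applies.
\end{proof}

Zero-forcing with independent codebooks corresponds to $c=0$, and requires
$x_1+x_2\le N(1-\kappa^2)$. At $x_1=x_2$, correlated codewords therefore
gain $\log\big(2/(1+\sqrt{1-\kappa^2})\big)$ per receiver as $N\to\infty$.

\section{Numerical Examples}\label{sec:num}

In the first example, let
\[
\bA=\begin{bmatrix}0.4&0\\0&0.1\end{bmatrix},\qquad
\bB=\begin{bmatrix}0.2&0.1\\0.1&0.2\end{bmatrix}.
\]
These matrices do not commute, and neither dominates the other. The
generalized eigenvalues solve $3\lambda^2-10\lambda+4=0$, so
$\lambda=(5\pm\sqrt{13})/3$. By Corollary~\ref{cor:inf}, the unconstrained
region is the rectangle with corner $(1.520,\,1.105)$ bits per use. All
transmissivities are below $1/2$, so both rates would be zero against an
eavesdropper who also collected the lost light.

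In the second example, the receivers have one mode each, with
$\|\bh\|^2=\|\bg\|^2=0.5$ and $\kappa=0.8$. By Corollary~\ref{cor:miso},
the largest common value of the two secrecy rates is
$g(0.1125N)+O(N^{-1/2})$. Zero-forcing gives $g(0.09N)$, which is smaller
by $\log_21.25\approx0.32$ bit per receiver at high energy.

\section{Conclusions}\label{sec:concl}

We have determined the unconstrained secrecy capacity region of every
two-receiver pure-loss bosonic BC. It depends only on the generalized
eigenvalues of the two Gram matrices, and entangled or squeezed inputs do
not enlarge it. Under an average constraint we found the region to within
$O(N^{-1/2})$ for each channel, and to within a constant number of bits
per receive mode uniformly over channels and energies. We found it exactly
under an ordered block diagonalization. Outside that case we have not
shown that the bounds meet at finite energy. By \eqref{eq:Phi}, one
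enhanced channel and one code must then serve a whole range of noise
levels, and the exact finite-energy region remains open.

\appendices

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

\emph{Step 1: The information quantities.}
Let $V=(V_1,V_2)\sim\mathcal{CN}(\bO,\bOm^{-1})$, and send the coherent
state $|\bJ V\rangle$. Given $V_1$, the vector $V_2$ has covariance
$\bOm_{22}^{-1}$, and each output is a displaced thermal state. The same
holds with the indices exchanged. By \eqref{eq:Phi},
\begin{align*}
I(V_1;Y_1)&=\int_0^1\log\big|(\bOm+\bA'/t)_{1|2}\big|\,dt
-\log|\bOm_{1|2}|,\\
\sS(Y_2|V_2)&=\int_0^1\log\big|(\bOm+\bB'/t)_{11}\big|\,dt
-\log|\bOm_{11}|,\\
I(V_1;V_2)&=\log|\bOm_{11}|-\log|\bOm_{1|2}| .
\end{align*}
Hence $I_1=I(V_1;Y_1)-I(V_1;V_2)-\sS(Y_2|V_2)$, and similarly for $I_2$.

\emph{Step 2: Quantization.}
Let $U_i$ be a finite quantization of $V_i$ whose cells have positive
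probability. Given $(U_1,U_2)$, the input is the conditional mixture of
the states $|\bJ V\rangle$. Refine the quantizers along sequences that
generate the Borel sets. By martingale convergence, the state of $Y_j$
given $U_i$ converges almost surely in trace norm to its state given
$V_i$. Lower semicontinuity of relative entropy and Fatou's lemma give
$\liminf I(U_i;Y_j)\ge I(V_i;Y_j)$, and concavity of the entropy gives the
reverse inequality. Thus $\sS(Y_j|U_i)\to\sS(Y_j|V_i)$. Moreover,
\[
I(U_1;U_2Y_2)\le I(V_1;V_2)+\sS(Y_2|U_2).
\]
It therefore suffices to achieve all rates with
\begin{equation}\label{eq:marton}
R_1<I(U_1;Y_1)-I(U_1;U_2Y_2),\qquad R_2<I(U_2;Y_2)-I(U_2;U_1Y_1).
\end{equation}
If $I_2\le0$, we omit the second message and replace $U_2$ by a constant,
which can only increase the first bound. The case $I_1\le0$ is symmetric.

\emph{Step 3: Two standard facts.}
Let $u\mapsto\omega_u$ be an ensemble on a finite alphabet, whose average
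$\bar\omega$ has finite entropy. Let $\bar s$ be the mean entropy of
$\omega_u$, and $\chi=\sS(\bar\omega)-\bar s$. Draw $L$ words
$\bu(1),\dots,\bu(L)$ of length $\ell$ with i.i.d.\ letters, and let
$\omega_\bu$ denote the product state.

If $L\le e^{\ell(\chi-\delta)}$, there is a measurement that identifies the
word with vanishing expected average error. This is the direct part of the
Holevo--Schumacher--Westmoreland (HSW) theorem \cite{Holevo,HN}. If
$L\ge e^{\ell(\chi+\delta)}$, we have the covering property \cite{AW}
\begin{equation}\label{eq:cover}
\EE\Big\|\frac1L\sum_l\omega_{\bu(l)}-\bar\omega^{\otimes\ell}\Big\|_1\to0 .
\end{equation}
To verify \eqref{eq:cover} in infinite dimensions, let $\Pi$ and $\Pi_\bu$
be the typical and conditionally typical projectors with tolerance
$\delta/4$. Put $\omega'_\bu=\Pi\,\Pi_\bu\omega_\bu\Pi_\bu\Pi$. By gentle
measurement, $\EE\|\omega_\bu-\omega'_\bu\|_1\to0$. Also
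$\rank\Pi\le e^{\ell(\sS(\bar\omega)+\delta/4)}$ and
$\Tr(\omega_\bu'^{\,2})\le e^{-\ell(\bar s-\delta/4)}$. By the
Cauchy--Schwarz inequality and independence,
\[
\EE\Big\|\frac1L\sum_l\omega'_{\bu(l)}-\EE\omega'_\bu\Big\|_1
\le\Big(\frac{\rank\Pi}{L}\,\EE\Tr(\omega_\bu'^{\,2})\Big)^{\frac12}
\le e^{-\ell\delta/4}.
\]

\emph{Step 4: The code.}
Let $p$ be the i.i.d.\ law of a pair of words, with marginals $p_1,p_2$.
Put $r(\bu_1,\bu_2)=p(\bu_1,\bu_2)/(p_1(\bu_1)p_2(\bu_2))>0$. Take
\[
L_1=\big\lceil e^{\ell(I(U_1;U_2Y_2)+\delta)}\big\rceil,\qquad
L_2=\big\lceil e^{\ell(I(U_2;U_1Y_1)+\delta)}\big\rceil,
\]
where $2\delta$ is smaller than the slack in \eqref{eq:marton}. Draw all
words $\bu_i(m_i,l_i)$, $1\le l_i\le L_i$, independently from $p_i$. For a
message pair, define
\[
q(l_1,l_2)=\frac{r(\bu_1(m_1,l_1),\bu_2(m_2,l_2))}{L_1L_2},\qquad
Z=\sum_{l_1,l_2}q(l_1,l_2).
\]
The encoder picks $(l_1,l_2)$ with probability $q(l_1,l_2)/Z$, as in the
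likelihood encoder of \cite{SCP}, and sends the product state attached to
the two words. Replacing $q/Z$ by $q$ changes the weights by $|Z-1|$ in
total.

\emph{Secrecy.}
Let $\sigma_{\bu_1\bu_2}$ be the state of $Y_2$ given both words, and
$\sigma_{\bu_2}$ its state given $\bu_2$. Apply \eqref{eq:cover} to the
ensemble that maps $u_1$ to the conditional state of $U_2Y_2$. The trace
norm splits over the classical register $U_2$, which gives
\[
\EE\sum_{\bu_2}p_2(\bu_2)\Big\|\frac1{L_1}\sum_{l_1}
r(\bu_1(m_1,l_1),\bu_2)\,\sigma_{\bu_1(m_1,l_1)\bu_2}
-\sigma_{\bu_2}\Big\|_1\to0 .
\]
Each word $\bu_2(m_2,l_2)$ has law $p_2$ and is independent of the first
codebook. The triangle inequality therefore yields
\[
\EE\Big\|\sum_{l_1,l_2}q(l_1,l_2)\,\sigma_{\bu_1(m_1,l_1)\bu_2(m_2,l_2)}
-\xi^{(2)}_{m_2}\Big\|_1\to0,\qquad
\xi^{(2)}_{m_2}=\frac1{L_2}\sum_{l_2}\sigma_{\bu_2(m_2,l_2)} .
\]
Taking the trace shows that $\EE|Z-1|\to0$. Hence \eqref{eq:sec} holds on
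average over codebooks for $i=2$, and by symmetry for $i=1$.

\emph{Reliability.}
Receiver~1 decodes $(m_1,l_1)$ with the HSW measurement for its own
codebook. Under the weights $q$, averaging over the second codebook turns
the received state into the state of $Y_1$ given $\bu_1(m_1,l_1)$, with
$l_1$ uniform. The expected error is thus at most the HSW error plus
$\EE|Z-1|$. It vanishes because
$R_1+\ell^{-1}\log L_1<I(U_1;Y_1)-\delta$ for large $\ell$. Receiver~2 is
treated in the same way.

\emph{Energy.}
Put $\bS=\bJ\bOm^{-1}\bJ^H$. Under the weights $q$, and on average over
codebooks, the selected pair of words has law $p$. The covariances of the
finitely many input letters are bounded, and their mean is $\bS$. By the
law of large numbers and $\EE|Z-1|\to0$, the covariance of the code
converges to $\bS$ in mean. Some sequence of codebooks therefore makes the
errors, the quantities in \eqref{eq:sec} and the covariance deviation all
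vanish. Every covariance involved has its range inside that of $\bS$. If
we start with $\sqrt{1-\delta'}\,\bJ$ in place of $\bJ$, the constraint
$\bK\preceq\bS$ thus holds for large $\ell$. The integrals \eqref{eq:I1}
and \eqref{eq:I2} are continuous in $\bJ$, so letting $\delta'\to0$
completes the proof.

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Write $\tilde\bA=\bS^{\frac12}\bA\bS^{\frac12}$ and
$\tilde\bB=\bS^{\frac12}\bB\bS^{\frac12}$. For the outer bound, use the
pair $(\bA+\bB/2,\bB/2)$ in Theorem~\ref{thm:outer}. Let $\mu_j$ be the
decreasingly ordered eigenvalues of
$(\bI+\tilde\bB)^{-\frac12}\tilde\bA(\bI+\tilde\bB)^{-\frac12}$. At most
$k_1$ of them are nonzero, and $\mu_j\le\nu_j$ because
$\tilde\bA\preceq\bI+\tilde\bA$. With $s(t)=\min(t,\frac12)$ we have
$t\bI+\tilde\bB/2\succeq s(t)(\bI+\tilde\bB)$. Therefore
\begin{align*}
\Delta_1(\bS)
&=\int_0^1\log\big|\bI+\tilde\bA(t\bI+\tilde\bB/2)^{-1}\big|\,dt
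\le\sum_{j\le k_1}\int_0^1\log\Big(1+\frac{\mu_j}{s(t)}\Big)dt\\
&\le r_1(\bS)+k_1\int_0^1\log\Big(1+\frac1{s(t)}\Big)dt .
\end{align*}
The last integral equals $g(\frac12)+\frac12\log3=\log\frac92$. The bound
for receiver~2 is symmetric. The outer bound on $\cC(N)$ follows from the
second statement of Theorem~\ref{thm:outer}.

For the inner bound, choose $\bU$ with
$\bU^H(\bI+\tilde\bA)\bU=\bLam=\diag(\nu_j)$ and
$\bU^H(\bI+\tilde\bB)\bU=\bI$. Apply Lemma~\ref{lem:inner} with
$\bJ=\bS^{\frac12}\bU$ and $\bOm=\bU^H\bU$, and let the first block consist
of the indices with $\nu_j>1$. Then
\[
\bJ\bOm^{-1}\bJ^H=\bS,\qquad \bOm+\bA'=\bLam,\qquad \bOm+\bB'=\bI .
\]
For $0<t\le1$ we have $(\bOm+\bA'/t)_{1|2}\succeq\bLam_{11}$. Also
$\bB'_{11}\preceq\bA'_{11}$, so $\rank\bB'_{11}\le k_1$ and
\[
\big|(\bOm+\bB'/t)_{11}\big|\le t^{-k_1}\big|(\bOm+\bB')_{11}\big|
=t^{-k_1}.
\]
Since $\int_0^1\log t\,dt=-1$, we obtain $I_1\ge r_1(\bS)-k_1$. Likewise
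$(\bOm+\bB'/t)_{2|1}\succeq\bI$ and $\bA'_{22}\preceq\bB'_{22}$, so
$|(\bOm+\bA'/t)_{22}|\le t^{-k_2}|\bLam_{22}|$. This gives
$I_2\ge r_2(\bS)-k_2$.

\section{Proof of Eqs.~\eqref{eq:up} and~\eqref{eq:low}}\label{app:high}

We give the argument for receiver~1. Receiver~2 is handled by replacing
each $\eta_j$ with $1-\eta_j$.

\emph{Proof of \eqref{eq:up}.}
Define the diagonal matrices
\[
\bC'=\diag\big(\max(\eta_j,\tfrac12)\big),\qquad \bF'=\bI-\bC' .
\]
They satisfy $\bC'\succeq\bE$ and $\bO\preceq\bF'\preceq\bI-\bE$, as well
as $\bF'\preceq\bC'$. By \eqref{eq:W} and \eqref{eq:passive}, the pair
$(\bW^{-H}\bC'\bW^{-1},\bW^{-H}\bF'\bW^{-1})$ is admissible, since its sum
is $\bA+\bB$. Write the covariance supplied by Theorem~\ref{thm:outer} as
$\bK=\bW\bSig\bW^H$. By continuity it suffices to bound $\Delta_1(\bK)$
when $\bSig\succ\bO$. With $\bOm=\bSig^{-1}$,
\begin{equation}\label{eq:D1}
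\Delta_1(\bK)=\int_0^1\Big(\log|\bOm+\bC'/t|-\log|\bOm+\bF'/t|\Big)dt .
\end{equation}

Let $\bPi$ be the coordinate projector onto $\cZ_1$, and put
$\bX=\bF'+\bPi$. Then $\bO\prec\bX\preceq\bC'$, and
\begin{align}
\log\frac{|\bOm+\bC'/t|}{|\bOm+\bX/t|}
&=\log\big|\bI+(\bC'-\bX)^{\frac12}(t\bOm+\bX)^{-1}
(\bC'-\bX)^{\frac12}\big|\nonumber\\
&\le\log\frac{|\bC'|}{|\bX|}=c_1 .\label{eq:D2}
\end{align}
Next, $\bF'/t\succeq(\bI-\bPi)/b$ for $0<t\le1$. Hence
\begin{align}
\log\frac{|\bOm+\bX/t|}{|\bOm+\bF'/t|}
&=\log\Big|\bI+t^{-1}\big[(\bOm+\bF'/t)^{-1}\big]_{\cZ_1\cZ_1}\Big|
\nonumber\\
&\le\log\Big|\bI+t^{-1}
\big[(\bOm+(\bI-\bPi)/b)^{-1}\big]_{\cZ_1\cZ_1}\Big| .\label{eq:D3}
\end{align}
The last submatrix is the conditional covariance of the $\cZ_1$
coordinates of a $\mathcal{CN}(\bO,\bSig)$ vector, given the other
coordinates observed in white noise of variance $b$. It therefore equals
$(\bSig+b(\bI-\bPi))_{[1]}$, which is at most $(\bSig+b\bI)_{[1]}$. Adding
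\eqref{eq:D2} and \eqref{eq:D3}, and integrating as in \eqref{eq:D1},
proves \eqref{eq:up}.

\emph{Proof of \eqref{eq:low}.}
Apply Lemma~\ref{lem:inner} with $\bJ=\bW$ and
$\bOm=\bSig^{-1}\preceq\mu^{-1}\bI$. Let the first block consist of the
indices with $\eta_j>\frac12$. Then $\bA'=\bE$, $\bB'=\bI-\bE$, and
$(\bOm+\bE/t)_{1|2}\succeq\bE_{11}/t$. Fischer's and Hadamard's
inequalities give
\[
\big|(\bOm+(\bI-\bE)/t)_{11}\big|\le|\bOm_{\cZ_1\cZ_1}|
\prod_{1/2<\eta_j<1}\Big(\frac1\mu+\frac{1-\eta_j}{t}\Big).
\]
The integrand in \eqref{eq:I1} is therefore at least
\[
-d_1\log t+\log|\bSig_{[1]}|
+\sum_{1/2<\eta_j<1}\log\frac{\eta_j}{1-\eta_j+t/\mu}.
\]
Since $\log(1-\eta_j+t/\mu)\le\log(1-\eta_j)+tb/\mu$, integration gives
\[
I_1\ge d_1+\log|\bSig_{[1]}|+c_1-\frac{(n-d_1)b}{2\mu}.
\]
Finally, $\bSig_{[1]}\succeq\mu\bI$, so \eqref{eq:gb} yields
$\Tr g(\bSig_{[1]})\le d_1+\log|\bSig_{[1]}|+d_1/(2\mu)$. As $b\ge1$, this
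proves \eqref{eq:low} for $i=1$. For $i=2$ the second block also contains
the indices with $\eta_j=\frac12$. They add nothing to $c_2$, and they obey
the same error bound because $b\ge2$.

\end{document}
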